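\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\tG}{\widetilde G}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSO}{\mathrm{PSO}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Tw}{\operatorname{Tw}}
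\newcommand{\len}{\operatorname{len}}
\newcommand{\nl}{\operatorname{nl}}
\newcommand{\lcm}{\operatorname{lcm}}

\title[Twisted $K$-theory of simple Lie groups]{The twisted $K$-theory of all compact simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compute the twisted $K$-groups of every compact connected simple Lie group of rank at least $2$, simply connected or not, for every twist, graded twists included. The main point is that most of the twist disappears when coefficients are taken modulo the exponent of the answer. We also prove Braun's formula in all types, without any hypothesis on Verlinde rings, and correct an earlier calculation for $\SO(5)$.
\end{abstract}
\maketitle

\section{Introduction}

D-brane charges in the Wess-Zumino-Witten model on a compact Lie group $G$ should form the twisted $K$-theory of $G$, and this prompted the first calculations of these groups \cite{MMS,BDR,Braun}. For $G$ simple and simply connected of rank $n$, Douglas \cite{Dou}, extending work of Hopkins on $\SU(N)$, proved that the answer is an exterior algebra on $n-1$ generators over a cyclic ring $\bZ/c$. He computed $c$ for the classical groups and $G_2$. A simpler formula, covering all types, is due to Bouwknegt-Dawson-Ridout \cite{BDR} and Braun \cite{Braun}. It rests partly on numerical evidence, and Braun's derivation assumes that Verlinde rings are complete intersections.

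Much less is known when $G$ is not simply connected. Braun and Sch\"afer-Nameki \cite{BSN} treated $\SO(3)$, and Mathai and Rosenberg \cite{MR} obtained results for $\PSU(3)$ and in some other special cases. Rosenberg \cite{Ros} recovered the simply connected groups of rank $2$ from the Segal spectral sequence, and considered $\SO(5)$ at levels not divisible by $4$. Gaberdiel and Gannon \cite{GG1,GG2} found charge groups for $\SU(N)/(\bZ/d)$ by conformal field theory, and asked for a calculation in $K$-theory.

Here we remove the restrictions on the rank, the fundamental group and the twist. Theorem \ref{thm:main} says that, apart from two explicit exceptions at the prime $2$, a twist in $H^3(G)$ of nonzero level gives
\[
K^0(G,\tau)\cong K^1(G,\tau)\cong(\bZ/c\oplus\Delta/c\Delta)^{2^{n-2}},
\]
where $\Delta$ is an explicit finite group depending only on $G$. Section \ref{sec:review} contains the statements and the tools. Section \ref{sec:sc} proves the formula for $c$ in all types. Section \ref{sec:zero} handles twists of level zero, and Section \ref{sec:nsc} reduces all other twists, graded or not, to these. As far as we know, Theorems \ref{thm:main} and \ref{thm:local} are new for nonsimply connected groups outside the cases just quoted, and Theorem \ref{thm:order} had not been proved for $F_4$, $E_6$, $E_7$ and $E_8$. We neither use nor settle the complete intersection conjecture.

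\section{Background and Machinery}\label{sec:review}

\subsection{Twists, and the main results}
Let $K$ be the periodic complex $K$-theory spectrum, and grade all groups by $\bZ/2$. A \emph{twist} on $X$ is a homotopy class of maps to the infinite loop space $BO/B\mathrm{Spin}^c$, which maps to $BGL_1K$ (see \cite{ABG,FHT1}). The twists form a group $\Tw(X)$, an extension of $H^1(X;\bZ/2)$ by $H^3(X;\bZ)$. Those in $H^3$ are \emph{ungraded} and the others \emph{graded}. A real vector bundle $V$ gives a twist $[V]$, equal to $W_3(V)$ if $V$ is orientable. A twist $\tau$ defines a bundle $L_\tau$ of free $K$-modules of rank one, with $L_{\sigma+\tau}\simeq L_\sigma\otimes L_\tau$. We write $K(X,\tau)$ for its spectrum of sections, $K^\bullet(X,\tau)$ for the homotopy groups, and $K_\bullet(X,\tau)$ for those of the dual $K$-module. When these are finite, $K_i\cong K^{i+1}$.

Throughout, $G=\tG/\pi$, where $\tG$ is compact, simple and simply connected of rank $n$, and $\pi$ is central. The \emph{level} of a twist on $G$ is its pull-back $h\in H^3(\tG)=\bZ$. We write $\nu_p$, or just $\nu$, for the $p$-adic valuation. Let $\lambda$ be the line bundle generating $H^2(\Omega\tG)$.

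\begin{theorem}[Douglas {\cite[Theorem 1.1 and its proof]{Dou}}]\label{thm:Dou}
For $h\neq0$, $K_\bullet(\tG,h)$ is an exterior algebra on $n-1$ odd generators over $\bZ/c(h)$, whose unit is the class of a point. Here $c(h)$ is the gcd of the numbers $\langle\lambda^h-1,z\rangle$ for $z\in K_0(\Omega\tG)$.
\end{theorem}

The second sentence describes $\mathrm{Tor}_0$ in the spectral sequence that Douglas shows to collapse. Our first result evaluates this gcd.

\begin{theorem}\label{thm:order}
We have $c(h)=|h|/\gcd(h,y)$. Here $y=\lcm(1,\dots,\kappa-1)$, with $\kappa$ the Coxeter number, except that for $\Sp(n)$ we have $y=\lcm(1,\dots,n,1,3,\dots,2n-1)$.
\end{theorem}

In type $D_n$ this gives $y=\lcm(1,\dots,2n-3)$, where the table in \cite{Ros} has $2n-1$. Now put $\Delta=0$ if $G=\tG$, and otherwise define $\Delta$ as follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|}\hline
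$G$&$\Delta$\\\hline
$\SU(N)/(\bZ/d)$&$\bigoplus_{p\mid d}\bigoplus_{l=1}^{\nu_p(d)}\bigl(\bZ/p^{\nu_p(N)-l+1}\bigr)^{p^l-p^{l-1}}$\\
$\SO(2n+1)$&$\bZ/2^n$\\
$\PSp(n)$&$\bZ/2^{\nu_2(n)+1}$\\
$\SO(2n)$&$\bZ/2^{n-1}$\\
half-spin group, $n$ even&$\bZ/2^{\nu_2(n)+1}$\\
$\PSO(2n)$, $n$ odd&$\bZ/2^{n-1}\oplus(\bZ/2)^2$\\
$\PSO(2n)$, $n$ even&$\bZ/2^{n-1}\oplus(\bZ/2^{\nu_2(n)+1})^2$\\
$E_6/(\bZ/3)$&$(\bZ/27)^2$\\
$E_7/(\bZ/2)$&$\bZ/8$\\\hline
\end{tabular}
\end{center}

\begin{theorem}\label{thm:main}
Let $n\ge2$, let $\tau\in H^3(G;\bZ)$ have level $h\ne0$, and put $c=c(h)$. Then
\[
K^0(G,\tau)\cong K^1(G,\tau)\cong C^{2^{n-2}},\qquad C=\bZ/c\oplus\Delta/c\Delta,
\]
with the following two exceptions.
\begin{enumerate}
\item Let $G=\PSO(2n)$, with $n$ and $c$ even. Of the two classes of level $h$, exactly one is the suspension of a class in $H^4(BG;\bZ)$. For the other, $C=\bZ/c$.
\item Let $G=\PSU(2^r)$, with $c$ even. If $4\mid c$, then $c$ must be replaced by $c/2$ in the formula for $C$. Otherwise $C=\bZ/(c/2)\oplus(\bZ/2)^{2^{r-1}}$.
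\end{enumerate}
\end{theorem}

For $\SU(N)/(\bZ/d)$, the group $\bZ/c\oplus\Delta/c\Delta$ is the one found for a class of branes in \cite[(2.16)]{GG2}. Graded twists are covered by Theorem \ref{thm:local}, and level zero by Proposition \ref{prop:zero}. For rank one see \cite{BSN,Ros}.

\subsection{Twists that are trivial mod $m$}
Fix a prime $p$ and a power $m$ of $p$. The $K$-module $Q=K/m$ has a unit $\eta\colon K\to Q$, a boundary map $\delta\colon Q\to\Sigma K$, and a Bockstein $\beta=\eta\delta$. It has a unital product over $K$ for which $\beta$ is a derivation and the reduction $Q\to K/p$ is multiplicative (compare \cite{Str}). Indeed, $\pi_1Q=0$, so $m$ is null on $Q$ and unital products exist. A map out of $Q\otimes Q$ that vanishes on both axes is null if its target is $\Sigma Q$, so $\beta$ is a derivation. If its target is $K/p$, it is a multiple of $\eta(\delta\otimes\delta)$, so any failure of multiplicativity can be absorbed into the product on $Q$.

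\begin{definition}
A twist $\tau$ on a connected finite complex $X$ is \emph{trivial mod $m$} if some $u\in K^0(X,\tau;\bZ/m)$ restricts to a generator at a point. A twist $\tau$ on $G$ is \emph{primitive} if $\mu^*\tau=\tau\times1+1\times\tau$, where $\mu$ is the multiplication.
\end{definition}

Multiplication by such a $u$ is an equivalence on each fiber. For every twist $\sigma$ it therefore gives isomorphisms
\begin{equation}\label{eq:iso}
K^\bullet(X,\sigma;\bZ/p^j)\cong K^\bullet(X,\tau+\sigma;\bZ/p^j)\qquad(p^j\mid m),
\end{equation}
and these commute with reduction mod $p$.

\begin{lemma}\label{lem:point}
Let $\tau$ be a twist on $G$ of level $h\neq0$.
\begin{enumerate}
\item $K_\bullet(G,\tau)$ is killed by $c(h)$.
\item Suppose $\tau$ is primitive, and let $p^a$ be the $p$-part of the order of the class of a point. Then $p^a$ kills $K_\bullet(G,\tau)_{(p)}$, and $\tau$ is trivial mod $p^a$.
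\item If $\tau$ is primitive, $\pi$ is a $p$-group and $p\mid c(h)$, then $\tau$ is trivial mod $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $\tG\wedge G$ is $3$-connected, $\tau$ pulls back to $h\times1+1\times\tau$ under $\tG\times G\to G$. This gives a pairing of $K_\bullet(\tG,h)$ with $K_\bullet(G,\tau)$, in which the class of a point acts by an automorphism. That class has order $c(h)$.

(2) The same argument, applied to $\mu$, shows that $p^a$ kills $K_\bullet(G,\tau)_{(p)}$. As $\bZ/p^a$ is self-injective, some homomorphism $K_0(G,\tau)\to\bZ/p^a$ sends the class of a point to $1$. The universal coefficient theorem lifts it to the required $u$.

(3) By (2) it suffices to show that $K^\bullet(G,\tau;\bZ/p)\ne0$. This holds for $\tG$, so it suffices to show that vanishing passes from $X$ to a $\bZ/p$-cover $X'$. The mapping torus of the deck transformation $z$ is a principal circle bundle over $X$, so its twisted $K$-theory mod $p$ vanishes by the Gysin sequence. By the Wang sequence, $1-z$ is then invertible on $K^\bullet(X',\tau;\bZ/p)$. But $(1-z)^p=0$ on this group.
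\end{proof}

The next lemma is an analogue of the Pontrjagin $p$-th power.

\begin{lemma}\label{lem:power}
If an ungraded twist $\tau$ is trivial mod $m$, where $p\mid m$, then $p\tau$ is trivial mod $pm$.
\end{lemma}
\begin{proof}
Choose $u$ as in the definition, and form $u^p$, bracketed from the left. Then $\beta(u^p)$ is a sum of $p$ terms, in each of which one factor is replaced by $\beta u$. Since $\beta u$ is the reduction of the integral class $\delta u$, this factor can be moved to the front, at the cost of permuting the factors of $L_\tau^{\otimes p}$. Such a permutation is homotopic to the identity, because in the universal case it is a map $K(\bZ,3)\to K(\bZ,2)$, and all of these are null. Thus $\beta(u^p)=p\cdot\delta u\cdot u^{p-1}$, whose reduction mod $p$ is zero. That reduction is the obstruction to lifting $u^p$ to $\bZ/pm$ coefficients. Any lift restricts to a generator at a point.
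\end{proof}

We also use the fibration from \cite[\S2]{Ros}.

\begin{lemma}\label{lem:euler}
If $n\ge2$ and $\tau$ has level $h\neq0$, then $K^0(G,\tau)$ and $K^1(G,\tau)$ have the same order.
\end{lemma}
\begin{proof}
Let $S^3\subset\tG$ be the subgroup of a long root $\theta$. Some root pairs to $1$ with $\theta^\vee$, so $S^3$ meets the center trivially and embeds in $G$. The twist has level $h$ on each coset. Filter $G$ by the cells of $G/S^3$. Each cell contributes one copy of $\bZ/h$, in a parity determined by its dimension. The Euler characteristic of $G/S^3$ is zero, since $S^3$ is not of maximal rank.
\end{proof}

\subsection{Koszul objects}
Let $\cA$ be a commutative $K$-algebra and $M$ an $\cA$-module. For $x_i\in\pi_0\cA$, write $M/(x_1,\dots,x_s)$ for the tensor product over $\cA$ of $M$ with the cones $\cA/x_i$.

The ring $R=R(\tG)$ is polynomial on the classes $x_i=V_i-\dim V_i$, where $V_1,\dots,V_n$ are the fundamental representations. We use Hodgkin's K\"unneth theorem in the form proved in \cite{MNN}: taking fixed points is a symmetric monoidal equivalence from modules over the $\tG$-spectrum $K_{\tG}$ to modules over the ring spectrum $K_{\tG}(\pt)$. Since $K\simeq K_{\tG}(\pt)/(x_1,\dots,x_n)$, it follows that
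\begin{equation}\label{eq:Kun}
K(X,\tau)\simeq K_{\tG}(X,\tau)/(x_1,\dots,x_n)
\end{equation}
for a finite $\tG$-complex $X$ with an equivariant twist $\tau$.

We write $\len$ for length, summed over both parities in the case of a graded group or the homotopy of a spectrum.

\begin{lemma}\label{lem:kos}
Suppose $\pi_1\cA=0$ and $\pi_0\cA$ is a domain. Every element of $\fa=(x_1,\dots,x_s)$ acts as zero on $Z=\cA/(x_1,\dots,x_s)$, so appending it to the list replaces $Z$ by $Z\oplus\Sigma Z$. Hence $\nl(\fa)=2^{-s}\len Z$ depends only on the ideal $\fa$.
\end{lemma}
\begin{proof}
For $x\ne0$, multiplication by $x$ on $\cA/x$ vanishes on the bottom cell, so it comes from $\pi_1(\cA/x)=0$. This gives the first assertion. For the second, compare two lists of generators with their union.
\end{proof}

\section{The Braun-Douglas Theorem in all types}\label{sec:sc}

We prove Theorem \ref{thm:order} one prime at a time. We may take $h>0$.

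\subsection{Dependence on the level}
The space $\Omega\tG$ has only even cells. For a finite skeleton $Y$, the ring $S=K^0(Y)_{(p)}$ is torsion-free and $\lambda-1$ is nilpotent in it. By Theorem \ref{thm:Dou}, $p^\gamma\mid c(h)$ if and only if $\lambda^h-1\in p^\gamma S$ for all $Y$. For $\gamma\geq1$ and $j\ge1$, both $p^{\gamma j}/j$ and $p^{\gamma j}/j!$ are divisible by $p^\gamma$. The series for $\log$ and $\exp$ therefore show that $\lambda^h-1\in p^\gamma S$ if and only if $h\log\lambda\in p^\gamma S$. Hence
\[
\nu(c(h))=\max(0,\nu(h)-k_p),
\]
where $k_p\in\{0,1,\dots,\infty\}$ is the least $k$ such that $p^k\log\lambda\in S$ for all $Y$. It remains to decide for which $k$ we have $p\mid c(p^k)$.

\subsection{Regular elements of prime power order}
Identify the weight lattice $P$ with a lattice in the Lie algebra of a maximal torus, using the inner product for which long roots have square length $2$. Normalize $\exp$ to have the coroot lattice as kernel, and let $F_h=\exp(P/h)$, a finite group.

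By Freed-Hopkins-Teleman \cite{FHT1,FHT3}, $K^\bullet_{\tG}(\tG,h)$ for the conjugation action lies in one parity. It is the quotient $\cV$ of $R$ by the ideal of characters vanishing on all regular elements of $F_h$. Such elements exist exactly when $h\ge\kappa^\vee$, the dual Coxeter number.

Put $\fm=(p,x_1,\dots,x_n)$. By \eqref{eq:Kun} and Nakayama's lemma, $p\mid c(h)$ if and only if $\cV_\fm\ne0$. As observed by Kneezel and Kriz \cite{KK}, this happens \emph{if and only if $F_h$ contains a regular element of $p$-power order}. Indeed, $\cV$ embeds in a finite product of rings of cyclotomic integers. So $\cV_\fm\neq0$ exactly when there are a regular $f\in F_h$ and a prime $\fp$ over $p$ with $\chi(f)\equiv\chi(1)\pmod\fp$ for all $\chi\in R$. Considering characteristic polynomials, this says that all eigenvalues of $f$ are $\equiv1\pmod\fp$, that is, $f$ has $p$-power order.

Now let $h=p^k$. For $f=\exp(\xi/h)$ and a root $\alpha$,
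\[
\alpha(f)=e^{2\pi i\langle\xi,\alpha^\vee\rangle/(\ell_\alpha h)},\qquad\ell_\alpha=2/\langle\alpha,\alpha\rangle\in\{1,2,3\}.
\]
Suppose first that $\ell_\alpha=p$ for some $\alpha$. Then all root values on $F_h$ have $p$-power order, so the $p$-primary part of a regular element is regular. The criterion is thus $h\ge\kappa^\vee$.

Suppose instead that $p$ divides no $\ell_\alpha$. If $f$ is regular of $p$-power order, then $h\nmid\langle\xi,\alpha^\vee\rangle$ for all $\alpha$. Reflections in the hyperplanes $\alpha^\vee\in h\bZ$ carry $\xi$ to a strictly dominant weight on which the highest coroot is less than $h$. That coroot has height $\kappa-1$, so $h\ge\kappa$. Conversely, let $h\ge\kappa$, and let $\rho$ be half the sum of the positive roots. Then $0<|\langle\rho,\alpha^\vee\rangle|<h$ for all $\alpha$, so the $p$-primary part of $\exp(\rho/h)$ is regular.

So $p^{k_p}$ is the largest power of $p$ less than $\kappa^\vee$ in the first case, and less than $\kappa$ in the second. In types $B_n$, $F_4$ and $G_2$, the pair $(\kappa,\kappa^\vee)$ is $(2n,2n-1)$, $(12,9)$ and $(6,4)$, and the distinction makes no difference. In type $C_n$ it is $(2n,n+1)$. This proves Theorem \ref{thm:order}.\qed

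\section{Twists of level zero}\label{sec:zero}

In this section $\pi$ is a $p$-group and everything is localized at $p$. Let $\cA_e$ be $K_{\bT^e}(\pt)$, localized at $(p,t_1-1,\dots,t_e-1)$, where the $t_i$ are the standard characters. Then $A_e=\pi_0\cA_e$ is a regular local ring.

\subsection{The groups $\Gamma_\sigma$}
By the Serre spectral sequence of $\tG\to G\to B\pi$, the twists of level zero are those pulled back from $B\pi$. If $p$ is odd or $\pi$ is trivial, there is only the zero twist. Otherwise there are two if $\pi$ is cyclic, and eight if $\pi=(\bZ/2)^2$. We list them with the $R(\pi)$-modules $N_\sigma=K^\bullet_\pi(\pt,\sigma)$, each of which lies in one parity.
\begin{itemize}
\item $\sigma=0$, with $N_\sigma=R(\pi)$.
\item $\sigma=[\eps]$ for a character $\eps$ of order $2$. Here $N_\sigma$ is the kernel of restriction to $\ker\eps$, which is isomorphic to $R(\pi)/(1+\eps)$.
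\item For $\pi=(\bZ/2)^2$, $\sigma=[\eps]+[\eps']$ with $\eps\ne\eps'$. By the K\"unneth theorem, $N_\sigma=R(\pi)/(1+\eps,1+\eps')$.
\item For $\pi=(\bZ/2)^2$, the nonzero class $\omega\in H^3(\pi;\bZ)$. There is one irreducible projective representation, so $N_\omega=\bZ_{(p)}$ with trivial action.
\end{itemize}
These modules are distinct, so the list is complete. Define
\[
\Gamma_\sigma=N_\sigma\otimes_R\bZ=N_\sigma/(b_1,\dots,b_n),\qquad b_i=(\dim V_i)(\chi_i-1),
\]
where $\chi_i$ is the character by which $\pi$ acts on $V_i$. A basis of characters embeds $\pi$ in $\bT^e$, with $e=1$ or $2$. We lift the $b_i$ to $A_e$. In the bases chosen below, $N_\sigma=A_e/(f_1,\dots,f_e)$ with $f_i$ a polynomial in $t_i$.

\emph{The case $\pi=\bZ/p^k$.} Put $\phi_l=t^{p^l}-1$, $\phi_{-1}=1$ and $\Phi_l=\phi_l/\phi_{l-1}$. For $\sigma=0$ we have $f=\phi_k$ and
\[
(f,b)=(p^{a_0}\phi_0,\dots,p^{a_{k-1}}\phi_{k-1},\phi_k),
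\]
where $a_l$ is the least $\nu(\dim V_i)$ with $\chi_i$ of order $p^{k-l}$. For $\SU(N)$ we get $a_l=\nu(N)-l$, since $\nu\binom Ni\ge\nu(N)-\nu(i)$, with equality for $i=p^l$. For $\PSO(2n)$ with $n$ odd, $(a_0,a_1)=(n-1,1)$. In the other nontrivial cases $k=1$, and $p^{a_0}$ is the $p$-part of the following dimension:
\begin{itemize}
\item $2^n$ for $\SO(2n+1)$, and $2^{n-1}$ for $\SO(2n)$;
\item $2n$ for $\PSp(n)$ and the half-spin groups;
\item $27$ for $E_6$ (the other relevant dimension is $351$), and $56$ for $E_7$ (the others are $912$ and $27664$).
\end{itemize}
The elements $\phi_{l-1}t^i$, with $0\le l\le k$ and $0\le i<\deg\Phi_l$, are a basis of $A_1/\phi_k$. As the $a_l$ decrease, the ideal is spanned by the $p^{a_{l-1}}\phi_{l-1}t^i$ with $l\ge1$. So
\begin{equation}\label{eq:Gamma}
\Gamma_0\cong\bZ_{(p)}\oplus\bigoplus_{l=1}^k(\bZ/p^{a_{l-1}})^{\deg\Phi_l}=\bZ_{(p)}\oplus\Delta_{(p)}.
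\end{equation}
For $\sigma=[\eps]$ we have $f=\Phi_k=1+\eps$, and $\phi_{k-1}\equiv-2$ modulo $f$. Thus $(f,b)=(\Phi_k,2^{a_{k-1}+1})$ and
\[
\Gamma_{[\eps]}\cong(\bZ/2^{a_{k-1}+1})^{2^{k-1}}.
\]

\emph{The case $\pi=(\bZ/2)^2$.} Here $G=\PSO(2n)$ with $n\geq 4$ even. Let $t_1$ be the central character of the vector representation, and $t_2$ that of a half-spin representation. If $\sigma=[\eps]$ with $\eps\ne t_1$, choose $t_2=\eps$. Then each $f_i$ is $t_i^2-1$, $t_i-1$ or $t_i+1$. With $s_1=\nu(n)+1\le s_2=n-1$, we find
\[
(f,b)=\bigl(f_1,\,2^{s_1}(t_1-1),\,f_2,\,2^{s_2}(t_2-1)\bigr).
\]
So $\Gamma_\sigma=C_1\otimes C_2$, where $C_i$ is $\bZ_{(2)}\oplus\bZ/2^{s_i}$, $\bZ_{(2)}$ or $\bZ/2^{s_i+1}$ for the three choices of $f_i$ respectively. In particular $\Gamma_0=\bZ_{(2)}\oplus\Delta$ and $\Gamma_\omega=\bZ_{(2)}$.

\subsection{The calculation}
The following lemma is a topological counterpart of the theorem of Avramov and Herzog \cite{AH} on Koszul homology in codimension $2$.

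\begin{lemma}\label{lem:stair}
Let $a_{-1}\ge a_0\ge\dots\ge a_k=0$, and let $\fa\subset A_1$ be generated by the $p^{a_l}\phi_l$ for $-1\le l\le k$. Then $\nl(\fa)=\frac14\len(A_1/\fa)$.
\end{lemma}
\begin{proof}
As in \eqref{eq:Gamma}, $\len(A_1/\fa)=\sum_{l=0}^ka_{l-1}\deg\Phi_l$. Call this number $D$, and let $Z$ be the Koszul object on the $k+2$ generators. We must show that $\len Z=2^kD$.

We prove $\len Z\le2^kD$ by induction on $k$, the case $k=0$ being clear. Put $a=a_{k-1}$. Multiplication by $p^a\phi_{k-1}$ on $\cA_1/\phi_k$ factors as
\[
\cA_1/\phi_k\longrightarrow\cA_1/\Phi_k\xrightarrow{\ p^a\ }\cA_1/\Phi_k\xrightarrow{\ \phi_{k-1}\ }\cA_1/\phi_k.
\]
(Maps between these modules are determined by their effect on $\pi_0$.) The three cones are $\Sigma\cA_1/\phi_{k-1}$, $\cA_1/(\Phi_k,p^a)$ and $\cA_1/\phi_{k-1}$. Tensor them with the cones of the remaining $k$ generators, which are multiples of $p^a$. By Lemma \ref{lem:kos}, the middle term then has length $2^ka\deg\Phi_k$. By induction, each outer term has length at most $2^{k-1}(D-a\deg\Phi_k)$. The bound follows.

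For the reverse inequality, work over $\cA_2$, with $t=t_1$ and $w=t_2-1$. Put $q_i=p-(1+ip)w$, and replace each coefficient $p^{a_l}$ by $q_1\cdots q_{a_l}$. The new Koszul object $Z'$ satisfies $Z'/w\simeq Z$. Its homotopy $M$ is a finitely generated $A_2$-module, and $M/wM$ has finite length. The associativity formula for multiplicities \cite[Ch.~V]{Serre} gives
\begin{align*}
\len Z&=\len(M/wM)+\len(\ker w)\\
&\ge\len(M/wM)-\len(\ker w)=\sum_\fp\len(M_\fp)\,\len\bigl(A_2/(\fp,w)\bigr),
\end{align*}
where $\fp$ runs over the one-dimensional primes in the support of $M$.

Take $\fp=(\Phi_l,q_i)$, with $0\le l\le k$ and $1\le i\le a_{l-1}$. These primes are distinct, and $\len(A_2/(\fp,w))=\deg\Phi_l$. At $\fp$, all the other $\Phi$'s and $q$'s are units. So every generator lies in $\fp$, and those of index $l-1$ and $k$ are unit multiples of $q_i$ and $\Phi_l$. By Lemma \ref{lem:kos}, $\len M_\fp=2^k$. Summing over these primes gives $\len Z\ge2^kD$.
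\end{proof}

\begin{proposition}\label{prop:zero}
Let $n\geq2$ and let $\sigma$ have level zero. Then $K(G,\sigma)\simeq\Sigma K(G,\sigma)$, and for all $j\geq1$,
\begin{equation}\label{eq:len}
\len K^\bullet(G,\sigma;\bZ/p^j)=2^n\len(\Gamma_\sigma/p^j\Gamma_\sigma).
\end{equation}
Consequently, if $\Gamma_\sigma=F\oplus T$ with $F$ free and $T$ finite, then $K^i(G,\sigma)\cong F^{2^{n-1}}\oplus T^{2^{n-2}}$ for both values of $i$.
\end{proposition}

For earlier calculations with $\sigma=0$, see \cite{HS,Pet}.

\begin{proof}
We have $K_{\tG}(G,\sigma)=K_\pi(\pt,\sigma)$ for the translation action. Up to a shift, this is $\cA_e/(f_1,\dots,f_e)$: the generator of $N_\sigma$ extends over the $1$-cells because the $f_i$ kill it, and over the $2$-cell by parity. So \eqref{eq:Kun} gives, up to a shift,
\begin{equation}\label{eq:model}
K(G,\sigma)\simeq\cA_e/(f_1,\dots,f_e,b_1,\dots,b_n).
\end{equation}
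We have exhibited fewer than $n+e$ generators for the ideal $(f,b)$, since $k\le n-1$ in the cyclic case and $n\ge4$ in the other. As $A_e$ is local, one entry in \eqref{eq:model} is redundant. Lemma \ref{lem:kos} now gives the first assertion.

Equation \eqref{eq:len} says that $\nl(\fa)=2^{-e-1}\len(A_e/\fa)$ for $\fa=(f,b,p^j)$. If $\pi$ is cyclic and $\sigma=0$, this is Lemma \ref{lem:stair}, with $a_{-1}=j$ and $a_l$ replaced by $\min(a_l,j)$.

For the remaining cases, consider $Z=\cA_1/(f,g)$ with $f$ one of our polynomials. It is the cone of an endomorphism of a finite free $K$-module. So $\pi_0Z=C=A_1/(f,g)$, and $\pi_1Z$ is free of the same rank as $C$. Every $K$-module with finitely generated homotopy is a sum of shifts of free modules and modules $K/p^i$. Hence $\len(Z/p^i)=2\len(C/p^iC)$ for all $i$, which settles the cyclic graded case.

For $\pi=(\bZ/2)^2$, the Koszul object on our four generators is a tensor product $Z_1\otimes_KZ_2$ of two such modules. Splitting $Z_1/2^j$ into cyclic summands shows that $(Z_1\otimes Z_2)/2^j$ has length $4\len(C_1\otimes C_2\otimes\bZ/2^j)$. With five generators in all, this is the required value.

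Finally, the lengths \eqref{eq:len} for all $j$ determine $K^0\cong K^1$.
\end{proof}

\section{The nonsimply connected cases}\label{sec:nsc}

\subsection{Reduction to level zero}
Let $\pi_p$ be the $p$-part of $\pi$. The covering $\tG/\pi_p\to G$ is an isomorphism on mod $p$ cohomology. If $\tau$ is ungraded or $p=2$, the Atiyah-Hirzebruch spectral sequence shows that it is an isomorphism on $K^\bullet(-,\tau;\bZ/p)$, and hence on $p$-completed twisted $K$-theory.

If $\tau$ is graded and $p$ is odd, then $K^\bullet(G,\tau)_{(p)}=0$. For in this case the mod $p$ $E_2$-term is the $(-1)$-eigenspace of the deck transformation of a connected double cover of $G$, and that transformation is homotopic to the identity.

So we may assume that $\pi$ is a $p$-group. Let $\tau$ have level $h\ne0$, and let $m=p^\gamma$ be the $p$-part of $c(h)$. By Lemma \ref{lem:point}(1) we may assume $\gamma\ge1$. Call $G$ \emph{special} if $p=2$ and $G=\PSU(2^r)$. If $G$ is special and $\gamma=1$, let $\tau_0$ be the unique graded twist of level $h$. Otherwise let $\tau_0$ be the suspension of the class of level $h$ in $H^4(BG;\bZ)$; we check below that this class exists. Then $\sigma=\tau-\tau_0$ has level zero.

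\begin{theorem}\label{thm:local}
With this notation, for $n\ge2$ and any twist $\tau$, graded or not,
\[
K^0(G,\tau)_{(p)}\cong K^1(G,\tau)_{(p)}\cong(\Gamma_\sigma/m'\Gamma_\sigma)^{2^{n-2}}.
\]
Here $m'=m/2$ if $G$ is special, $\gamma\ge2$ and $\sigma=0$. In all other cases $m'=m$.
\end{theorem}

Theorem \ref{thm:main} follows. Indeed, for ungraded $\tau$ we have $\sigma=0$ with two exceptions. The first is $\sigma=\omega$ on $\PSO(2n)$. The second is $\sigma=[\eps]$ when $G$ is special and $\gamma=1$, and there $\Gamma_{[\eps]}=(\bZ/4)^{2^{r-1}}$.

\begin{lemma}\label{lem:count}
Suppose a power $p^a$ kills $K^\bullet(G,\tau)_{(p)}$, and $\tau_0$ is trivial mod $p^a$. Then $K^i(G,\tau)_{(p)}\cong(\Gamma_\sigma/p^a\Gamma_\sigma)^{2^{n-2}}$ for both values of $i$.
\end{lemma}
\begin{proof}
Localize at $p$. For any twist, the image of $K^i(\bZ/p^j)\to K^i(\bZ/p)$ has dimension $\dim(K^i/pK^i)$ plus the number of finite cyclic summands of $K^{i+1}$ of order at least $p^j$. By \eqref{eq:iso}, these dimensions agree for $\tau$ and $\sigma$ when $j\le a$. So for $j<a$, the groups $K^i(G,\tau)$ and $K^i(G,\sigma)$ have equally many summands $\bZ/p^j$. By Proposition \ref{prop:zero}, this number is independent of $i$. Lemma \ref{lem:euler} gives the same independence for $j=a$.

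Thus $K^0(G,\tau)\cong K^1(G,\tau)$; call this group $E$. By \eqref{eq:iso} and \eqref{eq:len}, for $j\le a$,
\[
4\len(E/p^jE)=\len K^\bullet(G,\tau;\bZ/p^j)=2^n\len(\Gamma_\sigma/p^j\Gamma_\sigma).
\]
These lengths determine $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local} when $G$ is not special]
Write $h=p^{\gamma-1}h_1$, so that $\nu(h_1)=\nu(y)+1$. By \cite[Theorem 6]{Hen}, a class in $H^4(BG;\bZ)$ is determined by its level, and level $h_1$ occurs if and only if $h_1q$ is integral on the cocharacter lattice, where $q(\xi)=\frac12\langle\xi,\xi\rangle$. Modulo $\bZ$, $q$ is a quadratic form on $\pi$.

For $\SU(N)/(\bZ/p^k)$, its value on a generator is $N(N-1)/(2p^{2k})$. The denominator divides $p^{2k-\nu(N)+\nu(2)}$. Now $k\le\nu(N)\le\nu(h_1)$, and the second inequality is strict unless $N$ is a power of $p$. So $h_1q$ is integral unless $G$ is special.

In the other types, the values on generators of the cyclic subgroups of the center are $\frac12$ for $B_n$, $\frac n4$ for $C_n$, $\frac12$ and $\frac n8$ for $D_n$, $\frac23$ for $E_6$, and $\frac34$ for $E_7$. In these types $\nu(h_1)\ge2$, and $\nu_2(h_1)\ge3$ for $D_n$ with $n\ge4$. So again $h_1q$ is integral.

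The suspension $\tau_1$ of the class of level $h_1$ is primitive and ungraded. It is trivial mod $p$ by Lemma \ref{lem:point}(3). By Lemma \ref{lem:power}, $\tau_0=p^{\gamma-1}\tau_1$ is trivial mod $m$. Since $m$ kills $K^\bullet(G,\tau)_{(p)}$, Lemma \ref{lem:count} applies.
\end{proof}

\subsection{The case of $\PSU(2^r)$}
Let $N=2^r\ge4$ and $G=\PSU(N)$, and localize at $2$. Then $\gamma=\nu(h)-r+1$. An ungraded twist is determined by its level. Every multiple of $N$ is a level, since the obstruction lies in $H^4(\pi;\bZ)=\bZ/N$. The calculation of $q$ above shows that the levels with $\nu(h)>r$ come from $H^4(BG;\bZ)$. We write $\eps$ also for the line bundle on $G$ defined by the character of order $2$.

\begin{lemma}\label{lem:obs}
An ungraded twist $\tau$ of level $h\ne0$ with $\nu(h)\ge r$ is not trivial mod $m=2^{\nu(h)-r+1}$.
\end{lemma}
\begin{proof}
We first find the image of $K^\bullet(G;\bZ/2)$ in
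\[
K^\bullet(\U(N);\bZ/2)=\textstyle\bigwedge(z_1,\dots,z_N),
\]
where $z_i$ is the class of the representation $\Lambda^i\bC^N$. For $i<N$, the number $\binom Ni$ is even, so $\Lambda^i\bC^N-\binom Ni$ restricts to zero in $K^0(B\bT;\bZ/2)$, where $\bT$ is the center. It therefore lifts to $K^0(B\U(N),B\bT;\bZ/2)$. Pulling back to the fiber $G$ of $B\bT\to B\U(N)$ gives a class in $K^1(G;\bZ/2)$ which maps to $z_i$. By the Gysin sequence of $\U(N)\to G$, the image has half the dimension of $K^\bullet(\U(N);\bZ/2)$. Being a subring, it is exactly $\bigwedge(z_1,\dots,z_{N-1})$.

Now map $Z=S^1\times\bC P^{N-1}$ to $\U(N)$, sending $(z,\ell)$ to the operator that is $z$ on $\ell$ and $1$ on $\ell^\perp$. Let $\lambda$ be the tautological line bundle, and let $\iota$ denote the generator of $K^1(S^1)$ or of $H^1(S^1)$. Then $K^1(Z;\bZ/2)$ has the basis $\iota\times\lambda^i$, $0\le i<N$. The class $z_i$ restricts to
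\[
\pm\,\iota\times(\lambda\otimes\Lambda^{i-1}\lambda^\perp)\equiv\iota\times\lambda^i\pmod2,
\]
because $\sum_ix^i\Lambda^i\lambda^\perp=(1+x)^N/(1+\lambda x)$. Products of the $z_i$ restrict to zero. So the image of $K^1(G;\bZ/2)$ in $K^1(Z;\bZ/2)$ is spanned by the $\iota\times\lambda^i$ with $0<i<N$.

Suppose $u$ trivializes $\tau$ mod $m$. By \eqref{eq:iso}, $\beta u=u\theta$ for some $\theta\in K^1(G;\bZ/m)$. On $Z$ the twist is $\pm h\,\iota\times c_1(\lambda)$, so $K(Z,\tau)$ is the fiber of multiplication by $\lambda^{\pm h}-1$ on $K(\bC P^{N-1})$. For $0<i<N$ we have $\nu\binom{\pm h}i=\nu(h)-\nu(i)$. Hence $\lambda^{\pm h}-1=mw$, where
\[
w\equiv(\lambda-1)^{N/2}\equiv1+\lambda^{N/2}\pmod2.
\]
On $Z$, then, $\beta u$ is the image of $\pm w\cdot u|_{\bC P^{N-1}}$ under the boundary map of the Wang sequence. By the projection formula this is $\pm u\cdot(\iota\times w)$. So $\theta|_Z\equiv\iota\times(1+\lambda^{N/2})$ mod $2$, which is not in the span found above.
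\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local} when $G$ is special]
The \emph{defect} $\mu^*\tau-\tau\times1-1\times\tau$ of a twist is additive in $\tau$. It lies in $\Tw(G\wedge G)=H^3(G\wedge G;\bZ)\cong\bZ/N$. The defect of $[\eps]$ is $W_3$ of the virtual bundle $(\eps-1)\boxtimes(\eps-1)$, which is the integral Bockstein of $w_1(\eps)\times w_1(\eps)$. As $H^2(G\wedge G;\bZ)=0$, this is nonzero, so it is the element of order $2$.

\emph{Case $\gamma=1$.} Let $\tau'$ be the ungraded twist of level $h$. Since $2\tau'$ is a suspension, the defect of $\tau'$ has order at most $2$. It is nonzero by Lemmas \ref{lem:point}(3) and \ref{lem:obs}. Hence $\tau_0=\tau'+[\eps]$ is primitive, and so trivial mod $2$. Apply Lemma \ref{lem:count}.

From now on let $\gamma\ge2$. The ungraded twist of level $h/2^{\gamma-2}$ is primitive, hence trivial mod $2$. By Lemma \ref{lem:power}, $\tau_0$ is trivial mod $m/2$.

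\emph{Case $\sigma=0$.} Here $\tau=\tau_0$ is primitive. The order of the class of a point divides $m$, and is not $m$ by Lemmas \ref{lem:point}(2) and \ref{lem:obs}. So $m/2$ kills $K^\bullet(G,\tau)$. Apply Lemma \ref{lem:count}.

\emph{Case $\sigma=[\eps]$.} Recall that $\Gamma_\sigma=(\bZ/4)^{N/2}$. We first show that $4$ kills $K^\bullet(G,\tau)$. Restrict $\mu$ to $S^1\times G$, where $S^1$ generates $\pi_1G$. There the defect of $\tau$ is $\iota\times c_1(\eps)$, and $\tau|_{S^1}$ is nonzero. So $\mu^*L_\tau$ is $L_\tau$ with monodromy $-\eps$ around $S^1$. Since $\mu$ is the identity on $\{1\}\times G$, the Wang sequence shows that $1+\eps$ kills $K^\bullet(G,\tau)$. On the other hand $\binom N{N/2}(\eps-1)=0$ in $K^0(G)$, since this is the image of $b_{N/2}$. As $\binom N{N/2}\equiv2\pmod4$, the claim follows. If $\gamma\ge3$, Lemma \ref{lem:count} with $p^a=4$ finishes the proof.

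Finally let $\gamma=2$. Then $\tau_0=2\tau_1$, where $\tau_1$ is the graded twist of level $h/2$. By the first case, some $v$ trivializes $\tau_1$ mod $2$. Multiplication by $v^2$ is an isomorphism $K^\bullet(G,\sigma;\bZ/2)\to K^\bullet(G,\tau;\bZ/2)$. As in Lemma \ref{lem:power},
\[
\beta(v^2)=(1+g)\,\delta v\cdot v,
\]
where $g\in K^0(G)$ is the unit by which the interchange acts on $L_{\tau_1}^{\otimes2}$. The ungraded part of $\tau_1$ contributes nothing to $g$. So $g$ is pulled back from $B(\bZ/2)$ and has augmentation $1$, whence $1+g\in(2,1+\eps)$.

By \eqref{eq:model} and Lemma \ref{lem:kos}, this ideal kills $K^\bullet(G,\sigma;\bZ/2)$. Also $\beta$ vanishes on that group, since $K^\bullet(G,\sigma)$ is free over $\bZ/4$ by Proposition \ref{prop:zero}. Hence $\beta(v^2x)=0$ for all $x$, and $K^\bullet(G,\tau)$ has no summand $\bZ/2$. It is therefore free over $\bZ/4$, of the same rank as $K^\bullet(G,\sigma)$. Lemma \ref{lem:euler} divides that rank equally between the two parities.
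\end{proof}

\subsection{Groups of rank two}
We end by specializing to the nonsimply connected groups discussed in \cite{Ros}.

\begin{corollary}
For every $h>0$, in each degree,
\begin{align*}
K_\bullet(\SO(5),h)&\cong\bZ/c\oplus\bZ/\gcd(c,4),&c&=h/\gcd(h,6),\\
K_\bullet(\PSU(3),h)&\cong\bZ/c\oplus(\bZ/\gcd(c,3))^2,&c&=h/\gcd(h,2).
\end{align*}
\end{corollary}

\begin{remark}
The last theorem of \cite{Ros} asserts that $K_\bullet(\SO(5),h)$ has $2$-primary part $(\bZ/2)^4$ in each degree when $h\equiv2\pmod4$. In fact $c$ is then odd, so the $2$-primary part vanishes, already by Lemma \ref{lem:point}(1). The argument there assumes that an even twist can be dropped when coefficients are taken mod $2$. This fails for $\Sp(2)$ at level $2$, whose twisted $K$-theory is zero. On both $\Sp(2)$ and $\SO(5)$, the twist is trivial mod $2$ exactly when $4\mid h$.
\end{remark}

\end{document}
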